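\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,slashed,booktabs,cite,hyperref}

\begin{document}

\begin{center}
\boldmath
{\Large\bf Penguin Control for $\phi_d$ and $\phi_s$\\[2mm] with Suppressed $SU(3)$ Breaking}
\unboldmath

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The penguin shifts of the mixing phases $\phi_d$ and $\phi_s$ are currently inferred from $b\to d$ control channels, with a relative error of order $m_s/\Lambda_{\rm QCD}$ whose size has to be assumed. We show how to remove this error for each phase separately. We add the $B_q\to J/\psi X$ amplitudes coherently, weighted with the couplings of the states $X$ to a light-quark current and with a smooth function of their mass. Within the heavy-quark expansion, the sums for the $b\to s$ and $b\to d$ decays of the same $B_q$ meson agree up to terms of order $m_s/m_b$ if the current is left-handed. For the vector current, which is easier to use, a loop-suppressed term of order $(\alpha_s/4\pi)\,m_s/\Lambda_{\rm QCD}$ also remains. No decay topology is neglected and no hadronic $B$-decay matrix element has to be computed. The $SU(3)$-breaking correction to the penguin shift thereby becomes an observable, fixed by weak-phase differences between the ground state and its excitations. We also bound it without knowledge of relative strong phases. Some of the required measurements do not yet exist, and we list them.
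\end{abstract}

\section{Introduction}
The phases $\phi_d$ and $\phi_s$ of $B^0_q$--$\bar B^0_q$ mixing are among the most sensitive probes of new sources of CP violation. Their determination from $B^0_d\to J/\psi K^0_{\rm S}$ and $B^0_s\to J/\psi\phi$ is biased by an amount of order $\epsilon a$. Here $\epsilon=\lambda^2/(1-\lambda^2)\simeq0.053$, and $a$ measures the penguin amplitude relative to the tree amplitude.

The standard remedy is to measure the penguin parameters in $b\to d$ decays, where the factor $\epsilon$ is absent, and to transfer them with flavour symmetry \cite{RF,CPS}. De Bruyn and Fleischer developed this idea into a combined strategy for both phases \cite{DF}. They allowed for $SU(3)$ breaking through an assumed variation of the penguin parameter by $20\%$ in size and $20^\circ$ in phase. The most recent global analysis \cite{DFM} finds
\begin{equation}
\phi_d=\left(45.7^{+1.1}_{-1.0}\right)^\circ,\qquad \phi_s=\left(-3.72^{+1.03}_{-0.97}\right)^\circ .
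\end{equation}
It assumes exact $SU(3)$ symmetry, polarisation-independent penguin parameters, and negligible exchange and annihilation topologies. Symmetry breaking is then assessed by a parameter variation.

The control channels are now improving quickly \cite{LHCb-rho,CMS}. From $B^0_d\to J/\psi\rho^0$, LHCb obtains $\Delta\phi_s=5.0\pm4.6$~mrad in the symmetry limit. A wide scan over $SU(3)$ breaking moves the central value between $-7.8$ and $7.8$~mrad \cite{LHCb-rho}.

Other approaches have not eliminated this uncertainty. Jung included first-order breaking in the tree amplitudes \cite{Jung}. Ligeti and Robinson found a relation for $\sin2\beta$ that neglects no topology, but first-order breaking of the penguin amplitudes remains in it \cite{LR}. Frings, Nierste and Wiebusch avoid flavour symmetry and bound the shifts at about $0.7^\circ$ for $\phi_d$ and $1^\circ$ for $\phi_s$, estimating colour-octet matrix elements by $1/N_c$ counting \cite{FNW}.

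We construct effective phases $\hat\Phi'$ and $\hat\Phi$ from the $b\to s$ and $b\to d$ decays of a single meson $B_q$. To first order in $a$ they satisfy
\begin{equation}\label{main}
\phi_q=\frac{{\rm Re}\,(\hat\Phi'+\epsilon\,\hat\Phi)}{1+\epsilon}+{\cal O}(\epsilon\,a\,\varrho)\,,\qquad
\varrho=\frac{m_s}{m_b}+\frac{\alpha_sC_F}{4\pi}\,\frac{m_s}{\Lambda}\,,
\end{equation}
where $\Lambda$ is the hadronic scale. The existing symmetry methods have $\varrho=m_s/\Lambda$. We also give a version that is exact in $a$. For one choice of the observables, the second term in $\varrho$ is absent to all orders in $\alpha_s$.

The construction draws on two known ideas. The first is that the mass of an energetic quark is a leading-power effect in exclusive decays but a power correction in inclusive rates \cite{LLW,CKL}. Hurth and Mannel used this for direct CP violation in $B\to X_{s,d}\gamma$ \cite{HM}. The second is the $B$-to-vacuum correlator of light-cone sum rules \cite{KMO,DFH}, whose quark-mass terms were computed in Ref.~\cite{Cui}. Related sum rules have been used to estimate non-leptonic amplitudes \cite{Kho}. We do not evaluate such a correlator and make no continuum subtraction. We use only its flavour dependence, and take its hadronic side from CP-violation data.

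Section~\ref{sec:phases} fixes the notation and identifies the error to be removed. In Section~\ref{sec:sum} we define the weighted amplitudes and derive their flavour independence. Section~\ref{sec:det} turns this into a determination of $\phi_q$, and Section~\ref{sec:road} lists the measurements required. We conclude in Section~\ref{sec:concl}.

\section{Effective Phases and Flavour Breaking}\label{sec:phases}
Let $q\in\{d,s\}$ be the spectator flavour and $q'\in\{d,s\}$ the flavour emitted in the $b$ decay. With CKM unitarity, the effective Hamiltonian reads
\begin{equation}
{\cal H}=V_{cb}V^*_{cq'}\,Q^c_{q'}+V_{ub}V^*_{uq'}\,Q^u_{q'}\,,
\end{equation}
where all penguin operators are included in the $Q^i_{q'}$. Each pair $(Q^i_d,Q^i_s)$ is a $U$-spin doublet. The field $q'$ is left-handed, apart from dipole terms of relative size $m_{q'}/m_b$.

We write $\bar A_X$ for the amplitude of $\bar B^0_q\to J/\psi X$ and $A_X$ for that of the CP-conjugate process. As in Ref.~\cite{DF}, a prime marks a $b\to s$ quantity:
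\begin{equation}\label{amp}
A'_X\propto1+\epsilon z'_Xe^{i\gamma},\qquad A_X\propto1-z_Xe^{i\gamma},\qquad
z\equiv ae^{i\theta}=R_b\frac{\langle Q^u\rangle}{\langle Q^c\rangle}\,.
\end{equation}
Here $R_b$ is the side of the unitarity triangle, and $\bar A_X$ follows from $\gamma\to-\gamma$. We define a complex effective phase by
\begin{equation}\label{Phi}
e^{-i\Phi_X}=e^{-i\phi_q}\,\bar A_X/A_X\,.
\end{equation}
Its real part is the usual $\phi^{\rm eff}_q$, and its imaginary part $\ln|\bar A_X/A_X|$ describes direct CP violation. The known corrections from kaon mixing and ${\cal O}(\lambda^4)$ CKM phases \cite{GKL} are understood to have been applied.

With $\Delta=\Phi_X-\phi_q$, a $b\to d$ mode has $\tan(\Delta/2)=-z_X\sin\gamma/(1-z_X\cos\gamma)$. A $b\to s$ mode obeys the same formula with $z_X\to-\epsilon z'_X$. Solving for the penguin parameters gives
\begin{equation}\label{g}
g(\Phi'_X-\phi_q)=\epsilon z'_X\,,\qquad g(\Phi_X-\phi_q)=-z_X\,,\qquad
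g(\Delta)\equiv\frac{\sin(\Delta/2)}{\sin(\gamma-\Delta/2)}\,.
\end{equation}

Control-channel strategies close these equations by setting $z'=z$. Group theory alone cannot do better for an individual mixing phase. At linear order, all effective phases are unchanged by the mode-independent shifts
\begin{equation}
\phi_{d,s}\to\phi_{d,s}+x\,,\qquad z_X\to z_X+\frac{x}{2\sin\gamma}\,,\qquad z'_X\to z'_X-\frac{x}{2\epsilon\sin\gamma}\,.
\end{equation}
This is an instance of reparametrisation invariance \cite{RPI}. It adds a multiple of $Q^c_{q'}$ to $Q^u_{q'}$ with a coefficient depending on $q'$, which is an allowed first-order breaking term. We therefore need dynamical information on how the amplitudes depend on the mass of the emitted quark.

\section{Current-Weighted Amplitudes}\label{sec:sum}
\subsection{Definition}
We work in the $B_q$ rest frame with a longitudinally polarised $J/\psi$ of momentum $k$. The system $X$ has momentum $p=P_B-k$ and invariant mass squared $s=p^2$. We choose light-like vectors $n$ and $\bar n$ with $n\cdot\bar n=2$, such that $p_\perp=0$ and $\bar n\cdot p=E_X+|\vec p\,|\simeq3.4$~GeV.

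With $\psi=(d,s)^T$, consider the current
\begin{equation}
j=\bar\psi\,\slashed{\bar n}\,\Gamma\,\tau\,\psi\,,\qquad \Gamma\in\{P_L,\,1,\,\gamma_5\}\,,
\end{equation}
where the flavour matrix $\tau$ is chosen as follows:
\begin{center}
\begin{tabular}{ccc}
\toprule
 & $b\to s$ & $b\to d$\\
\midrule
$\bar B^0_d$ & $\bar ds$ & $\bar dd-\bar ss$\\
$\bar B^0_s$ & $\bar ss-\bar dd$ & $\bar sd$\\
\bottomrule
\end{tabular}
\end{center}
In all four cases ${\rm tr}\,\tau=0$ and $\tau_{qq'}=1$. We define
\begin{equation}\label{M}
{\cal M}^i_{q'}=\sum_Xw(s)\,F_X\,\langle J/\psi\,X|Q^i_{q'}|\bar B^0_q\rangle\,,\qquad
F_X=\frac{\langle0|j(0)|X\rangle}{\bar n\cdot p}\,.
\end{equation}
The states $X$ are out-states. The sum includes $\int ds/2\pi$ and the phase space of $X$, so that a narrow meson contributes one term with $F_X$ equal to its decay constant. The weight $w$ is any smooth function that falls off on a scale $M^2\sim m_b\Lambda$, for example $e^{-s/M^2}$. The same $w$ is used for $q'=s$ and $q'=d$.

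Let $a_\psi(k)$ annihilate an outgoing $J/\psi$. Completeness of the states $X$ gives
\begin{equation}\label{W}
{\cal M}^i_{q'}=\int\frac{ds}{2\pi}\,\frac{w(s)}{\bar n\cdot p}\int d^4x\,e^{ip\cdot x}\,
\langle0|\,j(x)\,a_\psi(k)\,Q^i_{q'}(0)\,|\bar B^0_q\rangle\,.
\end{equation}
This identity includes all final-state interactions. It involves no dispersion relation in $s$, so we need no assumption about anomalous thresholds. The kinematics is identical for the two values of $q'$.

\subsection{The Symmetry Limit}\label{ssec:U}
For $m_s=m_d$, the matrix element in Eq.~\eqref{W} is a $U$-spin invariant built from two doublets, $\bar B^0_q$ and $Q^i_{q'}$, and the triplet $j$. There is only one such invariant, and it is proportional to $\tau_{qq'}$. Hence
\begin{equation}\label{U}
{\cal M}^i_s={\cal M}^i_d\qquad\text{for }m_s=m_d\,,
\end{equation}
at any value of $m_b$. Exchange, penguin-annihilation and flavour-singlet amplitudes are all included in this relation.

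\subsection{Input from the Heavy-Quark Expansion}\label{ssec:input}
We take $m_b$, $m_c$ and $m_b-2m_c$ large and of the same order, with $m_s\lesssim\Lambda$, and set $\zeta=\sqrt{\Lambda/m_b}$. The creation of the $c\bar c$ pair is then a hard process, also when it proceeds through an up-quark loop \cite{FNW}. The smeared sum \eqref{W} is described by the soft-collinear effective theory ${\rm SCET}_{\rm I}$ \cite{SCET}. We use three of its standard properties.
\begin{enumerate}
\item[(i)] The hard-collinear building blocks $\chi$ (quark), ${\cal A}_\perp$ (gluon) and $\partial_\perp$ each scale as $\zeta$. A soft light-quark field scales as $\zeta^3$. Soft covariant derivatives and light-quark masses scale as $\zeta^2$. Hard matching coefficients are calculated with massless light quarks.
\item[(ii)] The leading hard-collinear Lagrangian contains neither soft quarks nor masses, and conserves flavour and chirality. Soft quarks first couple at order $\zeta$, through a vertex ${\cal L}^{(1)}_{\xi q}$ containing a hard-collinear gluon. The mass term of order $\zeta$ is linear in $m$ and flips chirality, while $m^2$ appears at order $\zeta^2$ \cite{LLW}.
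\item[(iii)] After the sum over $X$ with a smooth weight of width $M^2\gg\Lambda^2$, the hard-collinear fields can be contracted in perturbation theory. Non-perturbative effects reside in matrix elements of soft fields.
\end{enumerate}
Property (iii) is the form of quark--hadron duality used for the endpoint spectra of inclusive $B$ decays \cite{BCMP}, and for spectra with an identified $J/\psi$ \cite{BSW,FLM}. For identified quarkonia it has not been proved to all orders. Our result is derived within this framework.

The heavy fields $b$, $c$ and $\bar c$ and the operator $a_\psi$ stay together in the soft matrix elements, which are arbitrary complex functions. A similar treatment is used for colour-suppressed $B\to D\pi$ decays \cite{MPS}. We do not factorise the $J/\psi$ from the $B$ meson, truncate the expansion in the charm velocity, or expand in $1/N_c$.

\subsection{Counting the Flavour-Dependent Terms}\label{ssec:count}
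The lowest weak operator consists of $\bar\chi_{q'}$ and heavy fields, and the lowest current is $\bar\chi\slashed{\bar n}\Gamma\tau\chi$. Consider a contribution to Eq.~\eqref{W} of order $\zeta^\ell$ relative to their product. Let it contain $n_q$ soft light-quark fields and $n_m$ explicit powers of light-quark masses.

\paragraph{Lower bound on $\ell$.}
A soft quark raises $\ell$ by at least one if it comes from the Lagrangian, and by at least two if it sits in the current. In the weak operator it raises $\ell$ by at least three, because that operator must retain a hard-collinear field to carry the energy. Each power of a mass raises $\ell$ by at least one. Thus
\begin{equation}
\ell\ge n_q+n_m\,.
\end{equation}
The soft fields must remove the spectator antiquark, and $a_\psi$ carries no light flavour. Therefore $n_q$ is odd, and for $n_q=1$ the soft field has the spectator flavour $q$.

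\paragraph{Only even $\ell$ occur.}
The leading Lagrangian is invariant under reversing the signs of $x_\perp$, of the transverse hard-collinear gluon field and of the hard-collinear quark field. The soft fields are multipole expanded and are not affected, and $p_\perp=0$. This transformation multiplies a hard-collinear factor of order $\zeta^r$ by $(-1)^r$, so only even $r$ contribute.

Masses, soft derivatives and integration measures have even powers of $\zeta$. The soft quarks supply the odd power $3n_q$. The reference product has three quark fields and is also of odd order. Hence $\ell$ is even. The leading power is $\ell=2$, and all other terms are smaller by at least $\zeta^2=\Lambda/m_b$.

\paragraph{The leading power.}
For $\ell=2$ we must have $n_q=1$ and $n_m\le1$. The weak operator contains a single light-quark field, the left-handed $\bar\chi_{q'}$. Indeed, an additional hard-collinear quark pair, or a soft quark in this operator, would give $\ell\ge3$. There is thus exactly one open light-quark line, running from the weak vertex to the soft field.

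Suppose that the current lies on a closed hard-collinear quark loop. A single mass insertion in the loop vanishes by chirality. Without an insertion, the loop is proportional to ${\rm tr}\,\tau=0$. The current must therefore lie on the open line, where it gives the factor $\tau_{qq'}=1$.

This line has flavour $q'$ between the weak vertex and the current, and flavour $q$ afterwards. It carries at most one mass insertion. Consequently
\begin{equation}\label{LP}
{\cal M}^i_{q'}\big|_{\ell=2}=\sum C^i\otimes\left[J_0+m_q\,J_1+m_{q'}\,J_2\right]\otimes S_q\,,
\end{equation}
where the sum runs over operators and $\otimes$ denotes convolutions. Neither the hard coefficients $C^i$, nor the smeared hard-collinear functions $J_{0,1,2}$, nor the soft matrix elements $S_q$ depend on $q'$. The $S_q$ depend non-perturbatively on the spectator and sea-quark masses, but they are the same for $b\to s$ and $b\to d$.

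The insertion of $m_{q'}$ makes the emitted quark right-handed before it reaches the current. Hence
\begin{equation}\label{J2}
J_2=0\qquad\text{for }\Gamma=P_L\,,
\end{equation}
to all orders in $\alpha_s$. For $\Gamma=1$ or $\gamma_5$, the insertion uses one of the two available powers of $\zeta$. The soft quark must then come from ${\cal L}^{(1)}_{\xi q}$, whose gluon has to be contracted. Thus $J_2={\cal O}(\alpha_s(M))$. In contrast, $J_0$ starts at order $\alpha_s^0$, with the soft quark in the current.

\paragraph{The remainder.}
The terms with $\ell\ge4$ are of relative order $\Lambda/m_b$. By Eqs.~\eqref{U} and \eqref{LP}, their contribution to ${\cal M}^i_s-{\cal M}^i_d$ vanishes for $m_s=m_d$. At first order in the symmetry breaking it is therefore of relative order $(\Lambda/m_b)\times(m_s-m_d)/\Lambda$.

Collecting these results, and dropping $m_d$ and logarithms, we obtain for both $i=c$ and $i=u$
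\begin{equation}\label{result}
{\cal M}^i_s={\cal M}^i_d\,\left[1+{\cal O}(\varrho)\right],\qquad
\varrho=\begin{cases}
\dfrac{m_s}{m_b}\,, & \Gamma=P_L\,,\\[3mm]
\dfrac{m_s}{m_b}+\dfrac{\alpha_sC_F}{4\pi}\,\dfrac{m_s}{\Lambda}\,, & \Gamma=1,\ \gamma_5\,.
\end{cases}
\end{equation}
As usual, the error is relative to the natural size of the leading terms and does not shrink if these cancel accidentally.

\subsection{Size of the Corrections}\label{ssec:size}
The function $J_2$ involves only the lowest weak operator, whose hard-collinear part does not depend on the $c\bar c$ pair. It is therefore the same as in the form-factor correlator, where it is known at one loop. Relative to the tree-level hard-collinear propagator, Eq.~(5) of Ref.~\cite{Cui} gives the kernel
\begin{equation}
\frac{\alpha_sC_F}{4\pi}\,\frac{m_{q'}}{\omega}\,\ln\left(1-\frac{\omega}{n\cdot p}\right),
\end{equation}
where $\omega\sim\Lambda$ is a light-cone momentum of the spectator. That calculation also finds the tree-level mass terms to be power suppressed. Both facts agree with our counting.

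For $M^2=1~{\rm GeV}^2$, $m_s=0.12$~GeV, $\Lambda=0.4$~GeV and $\alpha_s=0.45$, the expansion parameters are
\begin{equation}
\frac{m_s}{\bar n\cdot p}\simeq0.035\,,\qquad\frac{m_s\Lambda}{M^2}\simeq0.05\,,\qquad
\frac{\alpha_sC_F}{4\pi}\frac{m_s}{\Lambda}\simeq0.015\,,
\end{equation}
to be compared with $m_s/\Lambda\simeq0.3$. We have not calculated the coefficients of the power corrections, and take $\varrho\sim0.05$--$0.1$ as an estimate.

\boldmath
\section{Determination of $\phi_d$ and $\phi_s$}\label{sec:det}
\unboldmath
\subsection{The Master Relation}
From the physical amplitudes we form
\begin{equation}\label{hat}
S=\sum_Xw\,F_XA_X\,,\qquad c_X=\frac{w\,F_XA_X}{S}\,,\qquad
e^{-i\hat\Phi}=\sum_Xc_X\,e^{-i\Phi_X}\,,
\end{equation}
and likewise for the primed quantities. The normalisation and the overall phase of the amplitudes cancel in $c_X$.

By Eq.~\eqref{Phi}, $e^{-i\hat\Phi}=e^{-i\phi_q}\bar S/S$ with $\bar S=\sum_XwF_X\bar A_X$. The sums $S$ and $S'$ have the form \eqref{amp}, with
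\begin{equation}
\hat z=R_b\,\frac{{\cal M}^u_d}{{\cal M}^c_d}\,,\qquad\hat z'=R_b\,\frac{{\cal M}^u_s}{{\cal M}^c_s}\,.
\end{equation}
Equations~\eqref{g} and \eqref{result} then give
\begin{equation}\label{master}
g(\hat\Phi'-\phi_q)+\epsilon\,g(\hat\Phi-\phi_q)=\epsilon\,(\hat z'-\hat z)={\cal O}(\epsilon\,a\,\varrho)\,.
\end{equation}
The first equality is exact in the penguin parameters.

Setting the real part of the left-hand side to zero determines $\phi_q$. Since $dg/d\Delta=\sin\gamma/[2\sin^2(\gamma-\Delta/2)]$, the extracted value differs from the true one by
\begin{equation}\label{bias}
\frac{2\epsilon\sin\gamma}{1+\epsilon}\,{\rm Re}\,(\hat z'-\hat z)\left[1+{\cal O}(\epsilon a)\right].
\end{equation}
Linearising $g$ gives Eq.~\eqref{main}, in which $\gamma$ drops out. For $a=0.2$ and $\gamma=66^\circ$, a relative breaking of $0.3$ corresponds to $5.5$~mrad in Eq.~\eqref{bias}. The estimate of Section~\ref{ssec:size} corresponds to $1$--$2$~mrad.

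Equation~\eqref{master} involves only one $B_q$ meson, so the other mixing phase is not needed as an input. It also involves only one polarisation. Once $\phi_q$ is known, the shifts of the transverse polarisations and of all other golden modes follow by subtraction.

The data can test the accuracy in three ways. The imaginary part of Eq.~\eqref{master} must vanish. The result must not depend on $w$. Finally, Eq.~\eqref{result} predicts $|S/S'|$.

\boldmath
\subsection{$SU(3)$ Breaking as an Observable}
\unboldmath
Let the label $0$ denote the dominant state, such as the $\phi$ meson. Using $\sum_Xc_X=1$, we have
\begin{equation}\label{delta}
\hat\Phi=\Phi_0+\delta\,,\qquad e^{-i\delta}=1+\sum_{X\ne0}c_X\left[e^{-i(\Phi_X-\Phi_0)}-1\right].
\end{equation}
The correction $\delta$ contains only phase differences and is independent of $\phi_q$. At linear order, Eq.~\eqref{g} gives
\begin{equation}
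\Phi'_0+\epsilon\Phi_0=(1+\epsilon)\phi_q+2\epsilon\sin\gamma\,(z'_0-z_0)\,.
\end{equation}
Subtracting the same relation for the weighted sums yields
\begin{equation}\label{measured}
a'_0e^{i\theta'_0}-a_0e^{i\theta_0}=-\frac{\delta'+\epsilon\,\delta}{2\epsilon\sin\gamma}+{\cal O}(a\varrho,\,a^2)\,.
\end{equation}
The left-hand side is the kind of difference that is varied by hand in Refs.~\cite{DF,DFM,LHCb-rho}, here for two modes with the same spectator. It has been argued to be only about $10\%$ of $a$ \cite{Barel}. Equation~\eqref{measured} allows it to be measured.

\subsection{A Bound without Strong Phases}
The phases of the $c_X$ come from an amplitude analysis and depend on its description of the line shapes. For states that do not interfere, they cannot be observed. It is therefore useful to have a bound that does not need them. Define
\begin{equation}
\kappa^2=\sum_{X\ne0}\frac{|wF_X|^2}{|w_0F_0|^2}\,,\quad
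R=\sum_{X\ne0}\frac{|A_X|^2}{|A_0|^2}\,,\quad
D^2=\sum_{X\ne0}\frac{|A_X|^2}{|A_0|^2}\left|e^{-i(\Phi_X-\Phi_0)}-1\right|^2,
\end{equation}
where only the partial waves that couple to the current are included. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\left|e^{-i\delta}-1\right|\le\kappa D\,\frac{|w_0F_0A_0|}{|S|}\,,\qquad
|S|\ge|w_0F_0A_0|\left(1-\kappa\sqrt R\right).
\end{equation}
For $\kappa\sqrt R<1$, it follows that
\begin{equation}\label{bound}
\left|e^{-i\delta}-1\right|\le\frac{\kappa D}{1-\kappa\sqrt R}\,.
\end{equation}

The number $\kappa$ depends only on the spectral function of the current. To estimate it for the $s\bar s$ vector states, we use the partonic spectral function $1/4\pi^2$ above $s_0=2~{\rm GeV}^2$:
\begin{equation}
\kappa^2\simeq\frac{M^2}{8\pi^2f_\phi^2}\,e^{-2(s_0-m_\phi^2)/M^2}\,.
\end{equation}
This gives $\kappa\simeq0.2$ for $M^2=1~{\rm GeV}^2$ and $\kappa\simeq0.3$ for $M^2=1.5~{\rm GeV}^2$. The CP-violating amplitudes of the excited states, and their experimental errors, enter $\hat\Phi'$ with this small weight.

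\subsection{A First Look at Current Data}
The rates of the ground states already allow a rough check of Eq.~\eqref{result} for $i=c$ and the vector current. Keeping only these states, with the inputs of Appendix~\ref{app}, we find the ratios in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & Unweighted & $M^2=1~{\rm GeV}^2$ & $M^2=1.5~{\rm GeV}^2$\\
\midrule
$B^0_d$:\quad $K^{*0}$ over $(\rho^0,\omega)$ & 1.17 & 0.91 & 0.98\\
$B^0_s$:\quad $\phi$ over $\bar K^{*0}$ & 1.18 & 1.06 & 1.15\\
\bottomrule
\end{tabular}
\caption{Ratios of the longitudinal $b\to s$ and $b\to d$ amplitudes with CKM factors removed. The last two columns are the ground-state approximation to $|{\cal M}^c_s/{\cal M}^c_d|$. The input uncertainties are about $5$--$7\%$.}\label{tab}
\end{table}

At $M^2=1~{\rm GeV}^2$, where the omitted states matter least, both ratios are within $10\%$ of unity. The omitted states can themselves contribute at this level. The data are thus compatible with Eq.~\eqref{result}, but they do not yet test its expected accuracy.

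\section{Roadmap}\label{sec:road}
The control channel should have the same spectator as the golden mode. This differs from the pairings $B^0_{d,s}\to J/\psi K^0_{\rm S}$ and $B^0_s\to J/\psi\phi$, $B^0_d\to J/\psi\rho^0$ favoured in Refs.~\cite{DF,DFM}. Those pairings change the soft functions $S_q$ in Eq.~\eqref{LP}, and this change is not suppressed.

For the vector current, the couplings $F_X$ can be taken from data with isospin symmetry alone. The current $\bar ds$ is the isospin partner of the one in strange $\tau$ decays. The diagonal current is
\begin{equation}
\bar d\gamma^\mu d-\bar s\gamma^\mu s=3J^\mu_{I=0}-J^\mu_{I=1}\,,
\end{equation}
where $J_{I=0}$ and $J_{I=1}$ are the isospin components of the electromagnetic current.

\paragraph{The phase $\phi_s$.}
The golden sum is dominated by the longitudinal $B^0_s\to J/\psi\phi$ amplitude. The correction $\delta'$ requires the weak phases of the $1^{--}$ states above the $\phi$, mainly the $\phi(1680)$, relative to that of the $\phi$.

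The term $-\bar dd$ in the current also brings in $B^0_s\to J/\psi\rho^0$ and $J/\psi\,\omega$. It contributes only through a closed quark loop, which by charge conjugation needs three gluons. Omitting it is an additional approximation, of order $\alpha_s^3$ at leading power.

The control sum needs a tagged measurement of $B^0_s\to J/\psi\bar K^{*0}(\to K^0_{\rm S}\pi^0)$. The phase differences can come from self-tagging final states such as $J/\psi K^-\pi^+$. The $K\pi$ $S$ wave must be included, since it couples to the current in proportion to $m_s-m_d$.

The visible branching ratio of the tagged control mode is about $100$ times smaller than that of the golden mode, but its phase enters with the factor $\epsilon$. At equal efficiency it would contribute about half the statistical error of the golden mode. The neutral pion makes this measurement considerably harder at a hadron collider than at a $Z$ factory.

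\paragraph{The phase $\phi_d$.}
With the vector current, the golden mode is $B^0_d\to J/\psi K^{*0}(\to K^0_{\rm S}\pi^0)$. Its controls are $B^0_d\to J/\psi\rho^0$ and $J/\psi\,\omega$, whose relative phase is accessible through $\rho$--$\omega$ interference. The amplitude model of Ref.~\cite{LHCb-rho} already contains the $\omega$, $\rho(1450)$ and $\rho(1700)$. Their CP-violating parameters would have to be reported individually.

With the axial current, the golden mode is $B^0_d\to J/\psi K^0_{\rm S}$, supplemented by the $K_1$ states. The controls are $J/\psi\pi^0$, $J/\psi\eta^{(\prime)}$ and their axial-vector partners. The relative strong phases of these states are not observable, so we obtain an interval for $\phi_d$. Equation~\eqref{bound} applies to the golden sum. For the control sum we use the first inequality in Eq.~\eqref{CS}, with $|S|=\sqrt\epsilon\,|S'|\,[1+{\cal O}(a,\varrho)]$ from Eq.~\eqref{result}.

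The left-handed current contains the axial states as well and has the same limitation. The vector current is therefore the one to use for a full determination.

\section{Conclusions}\label{sec:concl}
We have shown, within the heavy-quark expansion, that current-weighted sums of $B_q\to J/\psi X$ amplitudes depend on the flavour of the emitted quark only through power corrections and one perturbative mass term. That term vanishes for a left-handed current. The statement holds separately for the tree and penguin amplitudes and includes all non-factorisable effects and decay topologies.

As a result, Eq.~\eqref{master} determines each of $\phi_d$ and $\phi_s$ without the error of order $\epsilon a\,m_s/\Lambda$ that limits the existing control-channel strategies. It needs none of the three assumptions of the present global analysis. Equation~\eqref{measured} turns the $SU(3)$ breaking of the golden mode into a measurable quantity.

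The improvement is in the theoretical error. We do not quote new values of the phases, because the required measurements are incomplete. The figure of $1$--$2$~mrad for the remaining error is a power-counting estimate, which the consistency tests of Section~\ref{sec:det} can check.

\appendix
\section{Inputs for the Ground-State Ratios}\label{app}
We use rounded branching ratios and longitudinal fractions from Refs.~\cite{PDG,LHCb-Kst}, and decay constants from Ref.~\cite{BSZ}:
\begin{center}
\begin{tabular}{lccccc}
\toprule
Mode & ${\cal B}$ & $f_L$ & $|\vec p\,|$ [GeV] & $m_V^2$ [GeV$^2$] & $f_V$ [GeV]\\
\midrule
$B^0_d\to J/\psi K^{*0}$ & $1.27\times10^{-3}$ & 0.57 & 1.570 & 0.802 & 0.204\\
$B^0_d\to J/\psi\rho^0$ & $2.55\times10^{-5}$ & 0.57 & 1.612 & 0.601 & 0.213\\
$B^0_s\to J/\psi\phi$ & $1.03\times10^{-3}$ & 0.52 & 1.588 & 1.039 & 0.233\\
$B^0_s\to J/\psi\bar K^{*0}$ & $4.1\times10^{-5}$ & 0.53 & 1.636 & 0.802 & 0.204\\
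\bottomrule
\end{tabular}
\end{center}
Each ground state contributes
\begin{equation}
|{\cal M}^c_{q'}|\propto\frac{f_V\,e^{-m_V^2/M^2}}{|V_{cq'}|}\sqrt{\frac{{\cal B}\,f_L}{|\vec p\,|}}\,,
\end{equation}
with $|V_{cd}/V_{cs}|^2=0.0533$. The unweighted ratios omit the factor $f_Ve^{-m_V^2/M^2}$. The $J/\psi\phi$ branching ratio is divided by $0.97$ to account for the $B_s$ width difference.

For this estimate only, we neglect the penguin terms in the rates and the OZI-suppressed modes. We also set the $\omega$ contribution equal to that of the $\rho^0$, which multiplies the $\rho^0$ entry by $\sqrt2$.

\end{document}
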